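\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Alp\'ar's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B05, 42B08, 42B20}

\begin{abstract}
For every $k$ we construct one enumeration of $\Z^k$ in which the Fourier series of $f\circ\Phi$ converges uniformly whenever $\Phi:\T^k\to\T^d$ is real-analytic and $f$ has an absolutely convergent Fourier series. This extends to all dimensions Alp\'ar's answer to a problem of Kahane, which is known to fail for rectangular and square sums. The enumeration follows the spherical order up to a factor $1+\varepsilon$. We show that the conclusion fails for spherical sums themselves, and that it holds for Bochner--Riesz means exactly from the critical order onwards.
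\end{abstract}

\maketitle

\section{Introduction}

Let $A(\T^d)$ be the algebra of absolutely convergent Fourier series. By the theorem of Beurling and Helson \cite{BH} and its extension by P.~Cohen \cite{PC}, composition with a continuous map $\Phi:\T^k\to\T^d$ takes $A(\T^d)$ into $A(\T^k)$ only when $\Phi$ is affine. (For recent quantitative forms of this rigidity, see \cite{Sa} and \cite{O}.) Kahane asked what happens if the series of $f\circ\Phi$ is only required to converge uniformly. On the circle the rigidity then disappears; see \cite{Ka} and \cite{W}.

\medskip
\noindent{\bf Alp\'ar's Theorem.} {\it If $\Phi:\T\to\T$ is real-analytic and $f\in A(\T)$, then the Fourier series of $f\circ\Phi$ converges uniformly. This is false for some $\Phi\in C^\infty$.}
\medskip

Kaufman \cite{Kau} found a short proof, which also covers smooth maps of finite type.

When $k\ge2$ one has to say how the frequencies are exhausted. Wright \cite{W} took up this problem for $k=2$. He found real-analytic maps for which the conclusion fails with square sums. For rectangular sums he gave a divisibility criterion, which excludes a map as simple as $\sin(2\pi s)\cos(2\pi t)$. He left aside spherical sums and their Riesz means.

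These results leave a basic question open. Is Alp\'ar's theorem a one dimensional phenomenon, or does the fault lie with the method of summation? We show that it lies with the method. A single ordering of $\Z^k$ restores the theorem for all real-analytic maps at once.

Write a smooth map $\T^k\to\T^d$ as $\Phi(x)=Lx+\phi(x)$, where $L$ is an integer matrix and $\phi:\R^k\to\R^d$ is periodic.

\begin{definition}
A $C^\infty$ map $\Phi$ has {\it finite type} if, for each $\omega\in\R^d$, either $\omega\cdot\phi$ is constant or at every point it has a nonzero partial derivative of order at least $2$.
\end{definition}

A periodic affine function is constant, so every real-analytic map has finite type. Put $e(t)=e^{2\pi it}$. The main theorem reads as follows.

\begin{theorem}\label{main}
Let $k\ge1$, let $\varrho$ be a norm on $\R^k$, and let $\varepsilon>0$. There is an enumeration $m_1,m_2,\dots$ of $\Z^k$ satisfying
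\begin{equation}\label{monotone}
\varrho(m_l)\le(1+\varepsilon)\,\varrho(m_{l'})\qquad\text{whenever } l\le l',
\end{equation}
with the following property. For every $d\ge1$, every $\Phi:\T^k\to\T^d$ of finite type, and every $f\in A(\T^d)$, the series
$$
\sum_{l=1}^\infty\widehat{f\circ\Phi}(m_l)\,e(m_l\cdot x)
$$
converges uniformly to $f\circ\Phi$.
\end{theorem}

The enumeration does not depend on $d$, $\Phi$ or $f$. The terms are added one at a time, with no smoothing and no passage to a subsequence. This may be compared with the theorem of R\'ev\'esz \cite{R} on the circle, which applies to any continuous function but gives a rearrangement depending on that function, and convergence only along a subsequence.

Taking $\varrho$ to be the Euclidean norm, we get partial sums over sets lying between two balls whose radii have ratio $1+\varepsilon$. Our second theorem shows that the ratio cannot tend to $1$. It also determines the orders of spherical summation for which Alp\'ar's theorem is true. Let
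$$
B_R^\delta g(x)=\sum_{|m|<R}\bigl(1-|m|^2/R^2\bigr)^\delta\,\widehat g(m)\,e(m\cdot x).
$$

\begin{theorem}\label{spherical}
Let $k\ge2$.

{\rm (a)} If $\delta\ge(k-1)/2$, then $B_R^\delta(f\circ\Phi)\to f\circ\Phi$ uniformly as $R\to\infty$, for every $\Phi:\T^k\to\T^d$ of finite type and every $f\in A(\T^d)$.

{\rm (b)} If $0\le\delta<(k-1)/2$, there are $d$, a real-analytic $\Phi:\T^k\to\T^d$, and $f\in A(\T^d)$ for which $B_R^\delta(f\circ\Phi)(0)$ is unbounded. Such an example also exists for the partial sums over any sequence of sets that lie between balls of radii $(1\pm o(1))R_l$ centred at the origin, where $R_l\to\infty$.
\end{theorem}

The second half of Alp\'ar's theorem survives every rearrangement, so the finite type hypothesis cannot be dropped from Theorem \ref{main}.

\begin{proposition}\label{smooth}
For every enumeration of $\Z^k$ there are a $C^\infty$ map $\Phi:\T^k\to\T^{k+1}$ and $f\in A(\T^{k+1})$ such that the partial sums of $f\circ\Phi$ are not uniformly bounded.
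\end{proposition}

The enumeration comes from a hierarchy of irregular cubes. Two ideas are borrowed. The averages of our cubes are splines, as in the random dyadic systems of Auscher and Hyt\"onen \cite{AH}. Their boundaries are porous on lines, a notion introduced by A.~Cohen \cite{AC} for the fractal uncertainty principle. We use no theorem from either paper.

\subsection{Outline of the paper}
Section \ref{prelim} reduces the problem to exponentials. In Section \ref{porous} we show that an oscillation of finite type has little energy on a set that is porous on lines. Section \ref{rounding} constructs one step of the hierarchy, and Section \ref{order} assembles the enumeration. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{spherical} in Section \ref{proofsph}. The last section contains the proof of Proposition \ref{smooth} and some questions.

\subsection{Notation}
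We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $k$, $\varrho$, $\varepsilon$, $\Phi$ and on orders of differentiation. They never depend on the frequency of the exponential being summed, the point of evaluation, or the partial sum. The letter $c$ denotes a positive exponent that may decrease from line to line.

The closed cube $\{|\cdot-\xi|_\infty\le\rho\}$ is denoted by $Q(\xi,\rho)$. In Sections \ref{porous}--\ref{order}, lengths and distances are measured in the norm $|\cdot|_\infty$. A function on $\Z^k$ is {\it constant on a cube} if it is constant on the lattice points of that cube. For a finitely supported $b$ on $\Z^k$ we put $\check b(y)=\sum_nb(n)e(n\cdot y)$.

\section{Preliminary reductions}\label{prelim}

\subsection{Reduction to exponentials}
We have $f\circ\Phi=\sum_n\widehat f(n)\,e(n\cdot\Phi)$. Each $e(n\cdot\Phi)$ is smooth, so its Fourier series converges absolutely, and all our methods sum it uniformly. By dominated convergence in $n$, Theorems \ref{main} and \ref{spherical}(a) will follow if the partial sums, or means, of the functions $e(n\cdot\Phi)$ are uniformly bounded.

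Fix $n$ and $x$, and set
$$
\Psi(y)=n\cdot\bigl(L(x-y)+\phi(x-y)\bigr),\qquad y\in\R^k.
$$
The functions $\omega\cdot\phi$, taken modulo constants, form a finite dimensional space. Fix a norm on it, and let $\lambda$ be the norm of $n\cdot\phi$. The product of its unit sphere with $\T^k$ is compact, so the finite type hypothesis gives an integer $D=D(\Phi)$ such that
\begin{equation}\label{type}
\max_{2\le|\alpha|\le D}|\partial^\alpha\Psi(y)|\gtrsim\lambda,\qquad\quad
|\partial^\alpha\Psi(y)|\lesssim\lambda\quad(|\alpha|\ge2)
\end{equation}
for all $y$. For $0<r\le1$ define
$$
M(y,r)=\max_{2\le|\alpha|\le D}r^{|\alpha|}\,|\partial^\alpha\Psi(y)|.
$$
This measures how far $\Psi$ is from affine at distance $r$ from $y$. Clearly
\begin{equation}\label{geometric}
M(y,r)\gtrsim\lambda r^D,\qquad M(y,tr)\le t^2M(y,r)\quad(0<t\le1).
\end{equation}
By Taylor's formula, with the remainder absorbed by the first inequality in \eqref{geometric},
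\begin{equation}\label{taylor}
r^{|\alpha|}\,|\partial^\alpha\Psi(y+rz)|\lesssim(1+|z|)^DM(y,r)
\qquad(|\alpha|\ge2,\ z\in\R^k).
\end{equation}
In particular $M(y+rz,r)$ and $M(y,r)$ differ by a factor $O((1+|z|)^D)$.

We shall use the standard sublevel set estimate. Suppose that $g$, possibly vector-valued, is bounded in $C^{D+1}$ on a cube, and that $\max_{|\alpha|\le D}|\partial^\alpha g|\gtrsim1$ at every point. Then on a smaller concentric cube
\begin{equation}\label{sublevel}
|\{|g|\le t\}|\lesssim t^{1/D}.
\end{equation}
Indeed, locally some directional derivative of order at most $D$ of a component of $g$ is bounded below, and the one dimensional estimate applies.

\subsection{The role of the boundary}
A partial sum over a set $\Omega$ is bounded on characters. What matters for $e(\Psi)$ is the way its varying frequency $\nabla\Psi$ meets the boundary of $\Omega$. At a corner, two flat faces resonate with a hyperbolic phase. This is the example of C.~Fefferman \cite{F} that underlies \cite{W}. A curved face can focus the wave, which is the cause of Theorem \ref{spherical}(b).

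We shall build sets whose boundaries no smooth curve can follow, so that only a small part of the energy of $e(\Psi)$ lies near them. That alone is not enough, since the many small pieces of the boundary could still contribute coherently. We therefore also arrange square root cancellation among these pieces. The losses must depend only on the local quantity $M(y,r)$, and not on $\lambda$ or on the size of $\Omega$.

\section{Sets which are porous on lines}\label{porous}

\begin{definition}
A set $Z\subset\Z^k$ is {\it $(\gamma,\ell_0)$-porous on lines} if every line segment in $\R^k$ of length $\ell\ge\ell_0$ contains a point $\xi$ with $Q(\xi,\gamma\ell)\cap Z=\emptyset$.
\end{definition}

Fix a smooth function $\chi$ supported in $Q(0,2)$ and equal to $1$ on $Q(0,1)$. For a real phase $\varphi$ on $Q(0,3)$, put
$$
w_\varphi(n)=\int\chi(z)\,e(\varphi(z)+n\cdot z)\,dz,\qquad n\in\Z^k.
$$
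We consider phases that satisfy, for some $M\ge1$ and at every point of $Q(0,3)$,
\begin{equation}\label{size}
\max_{2\le|\alpha|\le N}|\partial^\alpha\varphi|\le C_0M,\qquad
\max_{2\le|\alpha|\le D}|\partial^\alpha\varphi|\ge M/C_0.
\end{equation}
There is no condition on the affine part of $\varphi$.

\begin{proposition}\label{energy}
Let $Z$ be $(\gamma,\ell_0)$-porous on lines, and let $\varphi$ satisfy \eqref{size} with $N\ge D+2k+4$. Then
$$
\|w_\varphi\|_{\ell^2(Z)}\le CM^{-c},
$$
where $c>0$ depends only on $\gamma$ and $D$, and $C$ only on $k,\gamma,\ell_0,D,C_0$.
\end{proposition}

\begin{proof}
By Bessel's inequality we may assume that $M$ is large.

{\bf Step 1.} Let $I$ be a segment of length $\ell$, and let $\ell_0\le h\le\ell$. We claim that the proportion of $I$ within distance $h$ of $Z$ is $O((h/\ell)^c)$. Fix an integer $T\ge4/\gamma$. If a segment of length at least $Th$ is cut into $T$ equal parts, the part containing the point $\xi$ of the definition lies at distance more than $h$ from $Z$. Discard that part and repeat with the others. After $\lfloor\log_T(\ell/h)\rfloor$ rounds the claim follows.

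{\bf Step 2.} We show that the set
$$
E=\{z\in Q(0,2):\operatorname{dist}(-\nabla\varphi(z),Z)\le2M^{3/4}\}
$$
has measure $O(M^{-c})$. Divide $Q(0,2)$ into cubes of side comparable to $M^{-1/8}$. On each of them the second derivatives of $\varphi$ vary by $O(M^{7/8})$. By \eqref{sublevel}, the cubes at whose centre all second derivatives are less than $M^{15/16}$ in modulus have total measure $O(M^{-c})$.

On any other cube, $-\nabla\varphi$ is within $O(M^{3/4})$ of an affine map. This map takes each cross-section of the cube in some coordinate direction onto a segment of length $\gtrsim M^{13/16}$. Step 1 and Fubini's theorem show that $E$ occupies a proportion $O(M^{-c})$ of the cube.

{\bf Step 3.} Use a smooth partition of unity at scale $M^{-1/2}$ to write $\chi e(\varphi)=\sum_Ph_P$, with $O(M^{k/2})$ terms. Choose $z_P$ in the support of $h_P$. Call $P$ bad if $-\nabla\varphi(z_P)$ is within $M^{3/4}$ of $Z$. The bad pieces are supported in $E$, so by Bessel's inequality their sum contributes $O(|E|^{1/2})$ to the norm.

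On the support of any $h_P$, after rescaling to unit size, $\varphi$ is affine up to an error that is bounded in $C^{2k+4}$. Hence
$$
|\widehat{h_P}(-n)|\lesssim M^{-k/2}\bigl(1+M^{-1/2}|n+\nabla\varphi(z_P)|\bigr)^{-2k-4}.
$$
If $P$ is not bad, the $\ell^2(Z)$ norm of the right side is $O(M^{-k/2-1})$. Summing over $P$ completes the proof.
\end{proof}

\section{Rounding with uniform cancellation}\label{rounding}

Let $G=(\Z/7\Z)^k$, represented by $\{0,\dots,6\}^k$. A function $U:\Z^k\to G$ defines a {\it parent map}
$$
\pi(n)=\Bigl\lfloor\frac{n+U(n)}7\Bigr\rfloor ,
$$
where integer parts are taken in each coordinate. Always $|\pi(n)-n/7|_\infty<1$. Put $\Lambda(\xi)=\prod_i(1-|\xi_i|)_+$, and for $b$ on $\Z^k$ let
$$
\widetilde b(\xi)=\sum_pb(p)\Lambda(\xi-p)
$$
be its piecewise multilinear interpolant. If $U(n)$ is uniformly distributed in $G$, then $\pi(n)=p$ with probability $\Lambda(n/7-p)$. The average of $b(\pi(n))$ is therefore $\widetilde b(n/7)$.

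Independent choices of $U(n)$ would produce every finite pattern somewhere in $\Z^k$, whereas we need estimates that hold at all locations. We take instead $U=V+W$, with addition in $G$. Here $V$ is periodic and will give porosity, and $W$ is built in blocks and will give cancellation.

Given an odd integer $L_0\ge3$, put $L_i=L_0^{2^i}$. An {\it $i$-block} is a translate of $\Z^k\cap Q(0,L_i/2)$ by a point of $L_i\Z^k$. The $i$-blocks partition $\Z^k$, and each $(i+1)$-block is a union of $i$-blocks.

\begin{lemma}\label{pattern}
There are an odd $L_0$ and an $L_0\Z^k$-periodic function $V:\Z^k\to G$ with the following property. If $W:\Z^k\to G$ is constant on each $0$-block, and $\pi$ is the parent map of $V+W$, then every segment of length $L_0$ contains a point $\xi$ such that $\pi$ is constant on $Q(\xi,2)$.
\end{lemma}

\begin{proof}
Pass to a subsegment of length $L_0/2$ and move its endpoints to the nearest lattice points. It suffices to find a point $\xi$ on the new segment with $\pi$ constant on $Q(\xi,3)$. Modulo $L_0\Z^k$ there are at most $(2L_0)^{2k}$ such segments. For large $L_0$, the $3$-neighbourhood of one of them meets at most $2^k$ of the $0$-blocks, so there are at most $|G|^{2^k}$ relevant choices of $W$.

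Fix the segment and $W$, and choose the values of $V$ on a period independently and uniformly. The segment contains at least $L_0/20$ points $\xi$ whose cubes $Q(\xi,3)$ are disjoint modulo $L_0\Z^k$. If $p$ is a lattice point nearest to $\xi/7$, every $n\in Q(\xi,3)$ has $|n/7-p|_\infty\le13/14$. So $\pi(n)=p$ with probability at least $7^{-k}$. Thus $\pi$ is constant on each cube with probability at least $p_0=7^{-k7^k}$, independently for the different cubes. The total probability of failure is at most
$$
(2L_0)^{2k}\,|G|^{2^k}(1-p_0)^{L_0/20},
$$
which is less than $1$ when $L_0$ is large.
\end{proof}

From now on $L_0$ and $V$ are fixed. In the next lemma the loss depends only on the size of the support of a sequence, and not on its position.

\begin{lemma}\label{signs}
Let $\mathcal W$ be a countable family of finitely supported sequences on $\Z^k$, with weights $\kappa(w)\ge1$ such that
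$$
\sum_{w:\,w(n)\ne0}\exp(-\kappa(w))\le1\qquad\text{for every }n.
$$
Then there is $W:\Z^k\to G$, constant on $0$-blocks, such that
$$
\Bigl|\sum_nw(n)\,\tau(W(n))\Bigr|\le C_A\,(\kappa(w)+\log R)^{A/2}\,R^{k2^{-A}}\,\|w\|_2
$$
for every integer $A\ge1$, every nontrivial character $\tau$ of $G$, and every $w\in\mathcal W$ supported in a cube with $R$ lattice points on each side. The constant $C_A$ depends only on $A$ and $k$.
\end{lemma}

\begin{proof}
We take $W=\sum_{i\ge0}W_i$, where $W_i$ is constant on $i$-blocks and vanishes on the $i$-block containing the origin. The sum is then finite at each point. Suppose that $W_0,\dots,W_{i-1}$ have been chosen, and for an $i$-block $B$ set
$$
S_i(B)=\sum_{n\in B}w(n)\,\tau\bigl(W_0(n)+\dots+W_{i-1}(n)\bigr).
$$
For an $(i+1)$-block $B'$ we have $S_{i+1}(B')=\sum_{B\subset B'}\tau(W_i(B))S_i(B)$. Choose the values $W_i(B)$, $B\subset B'$, independently and uniformly. By Hoeffding's inequality, the estimate
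\begin{equation}\label{hoeffding}
|S_{i+1}(B')|^2\le t\sum_{B\subset B'}|S_i(B)|^2
\end{equation}
fails with probability at most $4\exp(-t/4)$. Take $t=4\kappa(w)+4\log(8|G|L_{i+1}^k)$. Summed over all $\tau$ and all $w$ whose support meets $B'$, the failure probabilities total at most $1/2$. So one choice gives \eqref{hoeffding} for all $w$ and $\tau$. Subtracting a constant from the values chosen in $B'$ does not affect \eqref{hoeffding}, and allows the normalisation at the origin.

Given $w$, let $i$ be the least integer with $R\le L_i$. If $i\le A$, then $R$ is bounded in terms of $A$ and $k$, and the Cauchy--Schwarz inequality suffices. Otherwise $L_i\le R^2$. The support of $w$ meets at most $2^k$ of the $i$-blocks, and $\sum_{i'\ge i}W_{i'}$ is constant on each. Apply \eqref{hoeffding} at $A$ successive levels, and then Cauchy--Schwarz on the $(i-A)$-blocks. This gives
$$
\Bigl|\sum_nw(n)\tau(W(n))\Bigr|^2\le C_A(\kappa(w)+\log R)^A\,L_{i-A}^k\,\|w\|_2^2 .
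$$
Since $L_{i-A}\le R^{2^{1-A}}$, the lemma follows.
\end{proof}

For $b:\Z^k\to\{0,1\}$ define
$$
Z(b)=\{n\in\Z^k: b\text{ is not constant on }Q(n/7,1)\}.
$$
The rounding error $b(\pi(n))-\widetilde b(n/7)$ is bounded by $1$ and vanishes off $Z(b)$. If $\prec$ is a linear order on $\Z^k$, a {\it cut} of $\prec$ is the indicator function of a set $\{n:n\preceq p\}$.

\begin{proposition}\label{cancel}
For each $\eta>0$ there are $N(\eta)$ and $C_\eta$, depending only on $\eta$ and $k$, with the following property. For every linear order $\prec$ on $\Z^k$ there is $W$, constant on $0$-blocks, such that the parent map $\pi$ of $V+W$ satisfies
\begin{equation}\label{cancellation}
\Bigl|\sum_n\bigl(b(\pi(n))-\widetilde b(n/7)\bigr)w_\varphi(n)\Bigr|
\le C_\eta M^\eta\bigl(M^{-1}+\|w_\varphi\|_{\ell^2(Z(b))}\bigr).
\end{equation}
Here $\eta>0$ and $M\ge1$ are arbitrary, $b$ is any cut of $\prec$, and $\varphi$ is any phase with $|\partial^\alpha\varphi|\le M$ on $Q(0,3)$ for $2\le|\alpha|\le N(\eta)$.
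\end{proposition}

\begin{proof}
As a function of $W(n)\in G$, the rounding error at $n$ has mean zero. Expanding in characters, we get
$$
b(\pi(n))-\widetilde b(n/7)=\sum_{\tau\ne1}a_{b,\tau}(n)\,\tau(W(n)),\qquad|a_{b,\tau}|\le1_{Z(b)},
$$
where $a_{b,\tau}(n)$ depends only on $V(n)$, on $n$, and on the values of $b$ in $Q(n/7,1)$.

For $N\ge2k+1$ and $M=2,4,8,\dots$, let $\mathcal C(N,M)$ be the set of real functions on $Q(0,3)$ whose derivatives of order $0,\dots,N$ are bounded by $M$. By the entropy bound of Kolmogorov and Tikhomirov \cite{KT}, the set $\mathcal C(N,1)$ has a $t$-net in the uniform norm with at most $\exp(C_Nt^{-k/N})$ elements. So $\mathcal C(N,M)$ has an $M^{-2k-1}$-net $\mathcal N(N,M)$ with at most $\exp(C_NM^{k(2k+2)/N})$ elements.

Let $\mathcal W(N,M)$ consist of the sequences
\begin{equation}\label{tests}
n\mapsto a_{b,\tau}(n)\,w_\psi(n+p)\,1_{Q(-p,M^2)}(n),
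\end{equation}
where $\psi\in\mathcal N(N,M)$, $p\in\Z^k$, $\tau\ne1$, and $b$ is a cut of $\prec$. For fixed $p$, only the restriction of $b$ to a set of $O(M^{2k})$ points matters. The cuts are nested, so there are only $O(M^{2k})$ such restrictions. Hence at most $O(M^{4k})\,|\mathcal N(N,M)|$ of these sequences are nonzero at a given point. Give them the weight $\kappa=C_N'M^{k(2k+2)/N}$. If the constants $C_N'$ are large enough, Lemma \ref{signs} applies to the union of all the families $\mathcal W(N,M)$. Let $W$ be the function it provides.

For a member of $\mathcal W(N,M)$ we have $R=2M^2+1$, so the factor multiplying $\|w\|_2$ in that lemma is
$$
O\bigl(M^{Ak(k+1)/N+2k2^{-A}}\bigr).
$$
Given $\eta$, choose $A$ and then $N=N(\eta)$ to make this $O(M^\eta)$.

Now let $\varphi$ be as in the statement. Increase $M$ by a bounded factor to a power of $2$. We can then write $\varphi(z)=\varphi(0)+p\cdot z+\varphi_1(z)$ with $p\in\Z^k$ and $\varphi_1\in\mathcal C(N,M)$. Up to a unimodular constant, $w_\varphi(n)=w_{\varphi_1}(n+p)$. Integration by parts gives $|w_{\varphi_1}(n)|\lesssim(M/|n|)^N$, so the terms with $|n|_\infty>M^2$ have $\ell^1$ norm $O(M^{2k-N})=O(M^{-1})$. On the remaining terms, replacing $\varphi_1$ by a nearest element $\psi$ of the net costs $O(M^{-1})$ in $\ell^1$. Thus, up to an error $O(M^{-1})$ in $\ell^1$ and a unimodular constant, $a_{b,\tau}w_\varphi$ is one of the sequences \eqref{tests}. Summing over $\tau$ gives \eqref{cancellation}.
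\end{proof}

\section{The enumeration}\label{order}

Choose $\beta$ with $\varrho(\xi)\le\beta|\xi|_\infty$, and choose $H>2\beta$ so large that $28\beta/(H-2\beta)\le\varepsilon$. Let $\mathcal B=\{n\in\Z^k:\varrho(n)\le H\}$. Fix a {\it reference order} on $\Z^k$ along which $\varrho$ is nondecreasing.

From a linear order $\prec'$ and a parent map $\pi$ we derive a new linear order as follows.
\begin{itemize}
\item The points of $\mathcal B$ come first, in the reference order.
\item The other points are arranged by the position of their parents in $\prec'$.
\item Points outside $\mathcal B$ with the same parent are arranged in the reference order.
\end{itemize}

We claim that there is a sequence $(\prec_j,\pi_j)_{j\ge0}$ such that, for every $j$,
\begin{enumerate}
\item[(i)] $\pi_j$ is the parent map of $V+W$ for some $W$ that is constant on $0$-blocks, and it satisfies \eqref{cancellation} for the cuts of $\prec_{j+1}$;
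\item[(ii)] $\prec_j$ is derived from $\prec_{j+1}$ and $\pi_j$.
\end{enumerate}
The conditions with $j\le J$ can be met by starting from any $\prec_{J+1}$ and applying Proposition \ref{cancel} repeatedly. Linear orders on $\Z^k$, and functions $\Z^k\to G$, form compact spaces in the product topology. The conditions are closed, because $w_\varphi\in\ell^1$ and, for a fixed endpoint of the cut, each term in \eqref{cancellation} depends on finitely many coordinates. The claim follows by compactness.

For $m\in\Z^k$ define the ancestors $m^{(0)}=m$ and $m^{(j+1)}=\pi_j(m^{(j)})$. Then
\begin{equation}\label{ancestor}
|m^{(j)}-7^{-j}m|_\infty\le2,
\end{equation}
so $m^{(j)}\in\mathcal B$ for all large $j$.

\begin{lemma}
If $m\prec_0m'$, then $\varrho(m)\le(1+\varepsilon)\varrho(m')$.
\end{lemma}

\begin{proof}
Let $j$ be the first level at which the two ancestors coincide or one of them lies in $\mathcal B$. By (ii), $m^{(j)}\preceq_jm'^{(j)}$, and therefore $\varrho(m^{(j)})\le\varrho(m'^{(j)})$. If $j=0$ we are done. Otherwise \eqref{ancestor} gives $\varrho(m)\le\varrho(m')+4\beta7^j$. Since $m'^{(j-1)}\notin\mathcal B$, it also gives $\varrho(m')\ge7^{j-1}(H-2\beta)$. The choice of $H$ finishes the proof.
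\end{proof}

In particular, each point has finitely many predecessors. So $\prec_0$ is an enumeration of $\Z^k$, and it satisfies \eqref{monotone}. This is the enumeration of Theorem \ref{main}.

\subsection{The partial sums at all scales}
Fix $m\in\Z^k$, and let $J$ be the first level with $m^{(J)}\in\mathcal B$. For $j\le J$ let $b_j$ be the indicator function of $\{n:n\preceq_jm^{(j)}\}$. For $j>J$ let $b_j=0$. The kernel of the partial sum ending at $m$ is $\check b_0$.

For $j<J$, condition (ii) shows that $b_j(n)=b_{j+1}(\pi_j(n))$ unless $n\in\mathcal B$ or $\pi_j(n)=m^{(j+1)}$. Also $b_J$ is supported in $\mathcal B$. Hence for all $j\ge0$,
\begin{equation}\label{recursion}
b_j=b_{j+1}\circ\pi_j+s_j,\qquad|s_j|\le1,\qquad
\operatorname{supp}s_j\subset Q(0,H_1)\cup Q(7^{-j}m,H_1),
\end{equation}
where $H_1$ depends only on $\varrho$ and $\varepsilon$. Each $b_j$ is finitely supported.

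\begin{lemma}\label{boundary}
The sets $Z(b_j)$ are porous on lines, with constants independent of $m$ and $j$.
\end{lemma}

\begin{proof}
Put $\ell_1=4(H_1+3)+4L_0$. Let $I$ be a segment of length $\ell\ge\ell_1$, and choose $s\ge0$ with $7^s\ell_1\le\ell<7^{s+1}\ell_1$. The segment $7^{-s}I$ contains a subsegment of length $L_0$ at distance more than $H_1+3$ from both $0$ and $7^{-j-s}m$. By Lemma \ref{pattern}, this subsegment contains a point $\xi$ with $\pi_{j+s}$ constant on $Q(\xi,2)$. By \eqref{recursion}, $b_{j+s}$ is constant on that cube.

Let $\rho_0=2$ and $\rho_{t+1}=7(\rho_t-1)$, so that $\frac56\,7^t\le\rho_t\le2\cdot7^t$. For $0\le t\le s$, the cube $Q(7^t\xi,\rho_t)$ misses the support of $s_{j+s-t}$. The parents of the lattice points in $Q(7^{t+1}\xi,\rho_{t+1})$ lie in $Q(7^t\xi,\rho_t)$. By induction and \eqref{recursion}, $b_{j+s-t}$ is constant on $Q(7^t\xi,\rho_t)$.

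Taking $t=s$, we find a point of $I$ that is the centre of a cube of radius at least $\ell/(9\ell_1)$ on which $b_j$ is constant. Now let $I'$ be a long segment and apply this to $I'/7$. It shows that $Z(b_j)$ is $(\gamma,\ell_0)$-porous on lines, with $\gamma=1/(18\ell_1)$ and $\ell_0=126\ell_1$.
\end{proof}

Define the increments
$$
\Delta_j(n)=b_j(n)-\widetilde b_{j+1}(n/7).
$$
They are bounded by $1$. So for smooth $h$ supported in $Q(0,1)$ and any $\xi\in\R^k$,
\begin{equation}\label{trivial}
\Bigl|\int\check\Delta_j(z)\,h(z)\,e(\xi\cdot z)\,dz\Bigr|\le\sum_n|\widehat h(-n-\xi)|\lesssim\|h\|_{C^{k+1}}.
\end{equation}
For a nonlinear phase there is a gain.

\begin{proposition}\label{key}
For each $D$ there are $N$ and $c>0$ such that, if $\varphi$ satisfies \eqref{size} and $a$ is smooth and supported in $Q(0,1)$, then
$$
\Bigl|\int\check\Delta_j(z)\,a(z)\,e(\varphi(z))\,dz\Bigr|\le CM^{-c}\,\|a\|_{C^{k+1}}.
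$$
The constant $C$ may depend on $D$ and $C_0$, but not on $m$, $j$, $M$, $a$ or $\varphi$.
\end{proposition}

\begin{proof}
Write $a(z)=\chi(z)\int\widehat a(\xi)e(\xi\cdot z)\,d\xi$. Adding a linear function to $\varphi$ preserves \eqref{size}, and $\|\widehat a\|_1\lesssim\|a\|_{C^{k+1}}$. So it suffices to bound $\sum_n\Delta_j(n)w_\varphi(n)$. By \eqref{recursion},
$$
\Delta_j=\bigl(b_{j+1}\circ\pi_j-\widetilde b_{j+1}(\cdot/7)\bigr)+s_j.
$$
The sequence $s_j$ has $O(1)$ nonzero terms. A single point is porous on lines, so Proposition \ref{energy} bounds the contribution of $s_j$ by $O(M^{-c})$.

The first term vanishes if $b_{j+1}=0$. Otherwise $b_{j+1}$ is a cut of $\prec_{j+1}$, and \eqref{cancellation} applies with $C_0M$ in place of $M$. By Lemma \ref{boundary} and Proposition \ref{energy}, this term contributes $O(M^\eta(M^{-1}+M^{-c}))$. The exponent $c$ does not depend on $\eta$. Choose $\eta=\min(c,1)/2$ and $N=\max(N(\eta),D+2k+4)$.
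\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

We must bound $\int_{\T^k}\check b_0(y)e(\Psi(y))\,dy$ uniformly in $m$ and in the parameters $n,x$ defining $\Psi$.

\subsection{Decomposition of the kernel}
Put $F_j(p)=\widetilde b_j(7^{-j}p)$ for $p\in\Z^k$. Then $F_0=b_0$, $0\le F_j\le1$, and $F_j=0$ for $j>J$. The function $\xi\mapsto\widetilde b_{j+1}(\xi/7)$ is multilinear on each unit lattice cube, so it is the interpolant of its own lattice values. Therefore
$$
F_j(p)-F_{j+1}(p)=\sum_n\Delta_j(n)\,\Lambda(7^{-j}p-n).
$$
The trigonometric polynomial with these coefficients is $\check\Delta_j(7^jy)\,\mathcal F_{7^j}(y)$, where
$$
\mathcal F_T(y)=\prod_{i=1}^k\frac1T\Bigl(\frac{\sin\pi Ty_i}{\sin\pi y_i}\Bigr)^2
$$
is the product Fej\'er kernel. The partial sum we have to bound is thus $\sum_{j\ge0}I_j(e(\Psi))$, with
$$
I_j(h)=\int_{\T^k}\check\Delta_j(7^jy)\,\mathcal F_{7^j}(y)\,h(y)\,dy.
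$$

Choose a smooth $\zeta$, supported in $Q(0,1)$, whose integer translates sum to $1$. Since $\check\Delta_j$ is periodic,
\begin{equation}\label{pieces}
I_j(h)=\sum_{|\nu|_\infty<7^j/2}\int\check\Delta_j(z)\,a_{j,\nu}(z)\,h(7^{-j}(\nu+z))\,dz,
\end{equation}
where $\nu\in\Z^k$ and $a_{j,\nu}(z)=\zeta(z)\,7^{-jk}\mathcal F_{7^j}(7^{-j}(\nu+z))$. The formula for the Fej\'er kernel gives
$$
\|a_{j,\nu}\|_{C^{k+1}}\lesssim v_\nu:=\prod_{i=1}^k(1+|\nu_i|)^{-2}.
$$
Note that $\sum_\nu v_\nu(1+|\nu|)^{1/2}<\infty$.

Put $M_j=M(0,7^{-j})$ and $M_{j,\nu}=M(7^{-j}\nu,7^{-j})$. By \eqref{taylor}, the phase $\varphi(z)=\Psi(7^{-j}(\nu+z))$ obeys the inequalities in \eqref{size} with $M=M_{j,\nu}$ and with $C_0$ depending only on $\Phi$ and $N$. If $M_{j,\nu}\ge1$ we apply Proposition \ref{key}. If $M_{j,\nu}<1$ we separate off the affine part of $\varphi$ and apply \eqref{trivial}. In both cases the term of \eqref{pieces} with $h=e(\Psi)$ is
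\begin{equation}\label{onepiece}
O\bigl(v_\nu\,(1+M_{j,\nu})^{-c}\bigr).
\end{equation}

By \eqref{geometric}, $M_{j+1}\le M_j/49$. Let $j_0$ be the first $j\ge0$ with $M_j\le1$.

\subsection{The scales $j<j_0$}
Here we use $M_{j,\nu}\gtrsim M_j(1+|\nu|)^{-D}$. Decrease $c$ so that $Dc\le1/2$. Then \eqref{onepiece} gives
$$
|I_j(e(\Psi))|\lesssim M_j^{-c}\sum_\nu v_\nu(1+|\nu|)^{1/2}\lesssim M_j^{-c}.
$$
The numbers $M_j$ with $j<j_0$ exceed $1$ and decrease geometrically, so these bounds sum to $O(1)$.

\subsection{The scales $j\ge j_0$}
Let $p$ be a lattice point nearest to $\nabla\Psi(0)$, and put $h_0(y)=e(\Psi(0)+p\cdot y)$. For this function the sum telescopes:
$$
\Bigl|\sum_{j\ge j_0}I_j(h_0)\Bigr|=F_{j_0}(-p)\le1.
$$
Write $e(\Psi)-h_0=h_0\,(e(E)-1)$, where $E(y)=\Psi(y)-\Psi(0)-p\cdot y$. By \eqref{taylor}, the function $z\mapsto E(7^{-j}(\nu+z))$ has $C^{k+1}$ norm $O(\theta)$ on $Q(0,1)$, where
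$$
\theta=(M_j+7^{-j})(1+|\nu|)^{D+2}.
$$
If $\theta\le1$, then \eqref{trivial} bounds the term of \eqref{pieces} with $h=e(\Psi)-h_0$ by $O(v_\nu\theta)$. For any $\theta$ it is $O(v_\nu)$, by \eqref{onepiece} and \eqref{trivial}. So it is always $O(v_\nu\theta^{1/(2D+4)})$, and summing over $\nu$ gives
$$
|I_j(e(\Psi)-h_0)|\lesssim(M_j+7^{-j})^{1/(2D+4)}.
$$
These bounds also sum to $O(1)$. The partial sums of the functions $e(n\cdot\Phi)$ are therefore uniformly bounded, and Theorem \ref{main} is proved. \qed

\section{The proof of Theorem \ref{spherical}}\label{proofsph}

Let $K$ be the inverse Fourier transform on $\R^k$ of the multiplier $(1-|\xi|^2)_+^\delta$, and put $K_R(y)=R^kK(Ry)$. The function $K$ is bounded and even. By the asymptotics of Bessel functions (see \cite{St}), for $|y|\gtrsim1$ we have
\begin{equation}\label{bessel}
K(y)=|y|^{-\frac{k+1}2-\delta}\bigl(c_\delta\,e(|y|)+\overline{c_\delta}\,e(-|y|)+O(|y|^{-1})\bigr),
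\qquad c_\delta\ne0.
\end{equation}

\subsection{When $\delta\ge(k-1)/2$}
Above the critical order $K$ is integrable and there is nothing to prove. Let $\delta=(k-1)/2$ and $R\ge1$. Since $\|e(\Psi)\|_A\lesssim(1+\lambda)^k$, we may assume $\lambda\ge1$.

Let $\chi_0$ be a smooth radial function equal to $1$ for $|y|\le1$ and supported in $|y|\le2$. Multiplying $K_R$ by $\chi_0(\cdot/X)$ mollifies the multiplier at scale $1/X$. The multiplier is H\"older of exponent $1/2$, so this changes it by $O(X^{-1/2})$. Taking for $X$ a power of $2$ comparable to $\lambda^{2k}$, we are reduced to bounding
$$
\int_{\R^k}K_R(y)\,\chi_0(y/X)\,e(\Psi(y))\,dy.
$$

Let $r_0\le1$ be the largest power of $2$ with $M(0,r_0)\le1$. On the support of $\chi_0(\cdot/r_0)$, the phase $\Psi$ is affine up to $O(|y|^2/r_0^2)$, while $|K_R(y)|\lesssim|y|^{-k}$. With an affine phase the integral is bounded by $\|\widehat{\chi_0}\|_1$. So the part with cut-off $\chi_0(\cdot/r_0)$ is $O(1)$.

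Divide the rest into dyadic shells $|y|\sim r$, with $r_0<r\le X$. The shells with $r\le1/R$, and the error terms in \eqref{bessel}, contribute $O(1)$ in total. It remains to sum
$$
J(r)=\int\bigl(\chi_0(y/r)-\chi_0(2y/r)\bigr)\,|y|^{-k}\,e(\Psi(y)\pm R|y|)\,dy.
$$
Put $\mu=\min(r,1)$ and $M=M(0,\mu)$. Define
$$
t=M^{-1/5}+\min(r,1/r),\qquad
g(y)=\mu^2M^{-1}\,\langle\nabla^2\Psi(y)\,u,u\rangle,\quad u=y/|y|.
$$
We claim that $|J(r)|\lesssim t^c$. We may assume $t$ is small.

First, for any fixed $C$, the set where $|g|\le Ct$ occupies a proportion $O(t^c)$ of the shell. Suppose that $r\le1$. By Taylor's formula and \eqref{geometric}, $|z|^2g(rz)$ is within $O(r)$ of the polynomial
$$
M^{-1}\sum_{2\le|\alpha|\le D}|\alpha|(|\alpha|-1)\,\frac{r^{|\alpha|}\,\partial^\alpha\Psi(0)}{\alpha!}\,z^\alpha .
$$
Its largest coefficient is comparable to $1$, so \eqref{sublevel} applies.

Suppose that $r>1$, so that $M\sim\lambda$. On a unit cube, $u$ varies by $O(1/r)$ while $y$ runs over a full period. Averaging over translates of the unit cube, we bound the proportion by a constant times the measure of
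$$
\{(y,u)\in\T^k\times S^{k-1}:|\langle\nabla^2\Psi(y)u,u\rangle|\lesssim t\lambda\}.
$$
By \eqref{type} and \eqref{sublevel}, $|\nabla^2\Psi(y)|\ge t^{1/2}\lambda$ outside a set of $y$ of measure $O(t^c)$. For the other $y$, the sublevel estimate for a quadratic form shows that the set of $u$ has measure $O(t^c)$.

Now cut each ray in the shell into intervals of length comparable to $t\mu$. On each interval $g$ varies by $O(t)$. The intervals on which $|g|\le t$ somewhere therefore contribute $O(t^c)$ to $J(r)$. On any other interval, the second radial derivative of the phase is at least $tM\mu^{-2}$ in modulus, since $R|y|$ is linear along rays. Van der Corput's lemma then improves the trivial bound by a factor $O(t^{-3/2}M^{-1/2})=O(t)$. This proves the claim.

The shells with $r_0<r\le1$ sum to $O(1)$ by \eqref{geometric}. Those with $1<r\le X$ sum to $O(1+\lambda^{-c}\log\lambda)=O(1)$. This proves (a).

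\subsection{When $0\le\delta<(k-1)/2$}
Choose $D$ with $kD/(D+1)>(k+1)/2+\delta$. For $\delta=0$ one may take $D=4$. Put $\sigma(x)=(\sin(2\pi x_i)/2\pi)_{i\le k}$ and
$$
\Phi(x)=\bigl(x,\ (\sigma(x)^\alpha)_{1\le|\alpha|\le D}\bigr)\pmod1 .
$$
Suppose that the means, or partial sums, of $f\circ\Phi$ at $0$ are bounded for each $f\in A(\T^d)$. By the uniform boundedness principle they are $O(\|f\|_A)$.

Let $a\in C_c^\infty(\R^k)$, and let $P(y)=\sum_{|\alpha|\le D}P_\alpha y^\alpha$ be a real polynomial. For large $R$, regard
$$
g_R(x)=a(Rx)\,e\bigl(P(R\sigma(x))\bigr)
$$
as a function on $\T^k$ supported near $0$. Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Then $g_R=f_R\circ\Phi$, where
$$
f_R\bigl(x,(t_\alpha)\bigr)=e(P_0)\,a(Rx)\prod_{1\le|\alpha|\le D}\zeta(t_\alpha)\,e(P_\alpha R^{|\alpha|}t_\alpha).
$$
The norm of $\zeta(t)e(st)$ in $A(\T)$ is bounded uniformly in $s\in\R$. Hence $\limsup_R\|f_R\|_A\lesssim\|\widehat a\|_1$, with a constant independent of $P$.

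As $R\to\infty$ we have $g_R(\cdot/R)\to a\,e(P)$ in $C_c^\infty$. So $B_R^\delta g_R(0)$ is a Riemann sum converging to $\int K\,a\,e(P)$. When $\delta=0$, the partial sums of $g_{R_l}$ at $0$ over the sets in the last sentence of (b) have the same limit. We conclude that
\begin{equation}\label{false}
\Bigl|\int K(y)\,a(y)\,e(P(y))\,dy\Bigr|\lesssim\|\widehat a\|_1
\end{equation}
for all $a$ and $P$.

Let $T$ be large, and let $-P$ be the Taylor polynomial of degree $D$ of $|y|$ at $y_0=(T,0,\dots,0)$. Take $\rho=c_1T^{D/(D+1)}$ with $c_1$ small, so that $\bigl||y|+P(y)\bigr|\le1/10$ when $|y-y_0|\le2\rho$. Put $a(y)=\chi_0((y-y_0)/\rho)$, with $\chi_0\ge0$ as above. Then $\|\widehat a\|_1=O(1)$.

The first term in \eqref{bessel} contributes an amount of modulus comparable to $\rho^kT^{-(k+1)/2-\delta}$. The second is smaller by a factor $O(1/\rho)$, by one integration by parts in $y_1$. The third is smaller by a factor $O(1/T)$. By the choice of $D$, the left side of \eqref{false} tends to infinity with $T$. This contradiction proves (b). \qed

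\section{Smooth maps and remaining questions}

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $K_l$ be the kernel of the $l$th partial sum. The theorem of McGehee, Pigno and Smith \cite{MPS} states that a trigonometric polynomial on $\T$ with $l$ nonzero coefficients, all of modulus $1$, has $L^1$ norm $\gtrsim\log l$. Apply it on the cosets of a circle subgroup that separates the $l$ frequencies. This gives $\|K_l\|_1\to\infty$.

Choose disjoint cubes $Q_j$ shrinking to a point, and nonzero smooth functions $a_j\ge0$, supported in the interior of $Q_j$, with $\|a_j\|_A=O(1)$. The average over $x$ of $\int a_j(y)|K_l(x-y)|\,dy$ is $\|a_j\|_1\|K_l\|_1$. So there are $l_j$ and $x_j$ for which this integral exceeds $j+1$. Approximating the argument of the kernel, we find a smooth real $\varphi_j$, supported in $Q_j$, with
$$
\Bigl|\int a_j(y)\,e(\varphi_j(y))\,K_{l_j}(x_j-y)\,dy\Bigr|\ge j.
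$$
Choose integers $n_j$ growing so quickly that $\phi=\sum_j\varphi_j/n_j$ is smooth, and put $\Phi(x)=(x,\phi(x))$. The functions $f_j(x,t)=a_j(x)e(n_jt)$ are bounded in $A(\T^{k+1})$, and $f_j\circ\Phi=a_je(\varphi_j)$. The uniform boundedness principle now gives the required $f$.
\end{proof}

Several questions are not settled here. Our enumeration is obtained by probabilistic choices and compactness, and we know no explicit one. Its initial segments have very irregular boundaries. Squares and discs both fail, but we do not know whether the dilates of some less regular convex body could serve in the plane. Finally, Theorem \ref{spherical} determines the orders of spherical summation that work for all real-analytic maps. It does not classify the individual maps that work at a given order below the critical one.

\begin{thebibliography}{99}

\bibitem{AH} P. Auscher and T. Hyt\"onen, {\it Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. {\bf 34} (2013), 266--296.

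\bibitem{BH} A. Beurling and H. Helson, {\it Fourier--Stieltjes transforms with bounded powers}, Math. Scand. {\bf 1} (1953), 120--126.

\bibitem{AC} A. Cohen, {\it Fractal uncertainty in higher dimensions}, arXiv:2305.05022.

\bibitem{PC} P. J. Cohen, {\it On homomorphisms of group algebras}, Amer. J. Math. {\bf 82} (1960), 213--226.

\bibitem{F} C. Fefferman, {\it On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. {\bf 77} (1971), 191--195.

\bibitem{Ka} J.-P. Kahane, {\it Quatre le\c cons sur les hom\'eomorphismes du cercle et les s\'eries de Fourier}, in Topics in Modern Harmonic Analysis, Vol. II, Rome, 1983, 955--990.

\bibitem{Kau} R. Kaufman, {\it Uniform convergence of Fourier series in harmonic analysis}, Studia Sci. Math. Hungar. {\bf 10} (1975), 81--83.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, {\it $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk {\bf 14} (1959), no. 2, 3--86.

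\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, {\it Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. {\bf 113} (1981), 613--618.

\bibitem{O} P. Ohrysko, {\it A proof of Kahane's conjecture in the Wiener algebra}, arXiv:2610.14981.

\bibitem{R} Sz. Gy. R\'ev\'esz, {\it Rearrangements of Fourier series}, J. Approx. Theory {\bf 60} (1990), 101--121.

\bibitem{Sa} T. Sanders, {\it The quantitative Beurling--Helson theorem}, arXiv:2604.07324.

\bibitem{St} E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{W} J. Wright, {\it On a problem of Kahane in higher dimensions}, arXiv:1611.05398.

\end{thebibliography}

\end{document}
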